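\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Labelling complexity of point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many orderings are needed to label $n$ unordered points of $\R^d$ continuously. For the robust frames of Dym, Lawrence and Siegel, in which the labelling is random, the known bounds were about $n/2$ and $O(n^{2(d-1)})$. We show that the answer is exactly $n$ in the plane, and that in general it lies between $(d-1)(n-2\lceil\log_2(d-1)\rceil)$ and $d(n-1)$. For deterministic labellings we show that the least number of domains of continuity is exactly $(d-1)(n-1)+1$.

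In particular, computing the exact roots of a polynomial of degree $n$ with continuous operations takes $n-1$ branchings for every $n$, and not only for prime powers. The lower bounds adapt an induction over strata which Recio-Mitter introduced for geodesic motion planning.
\end{abstract}

\section{Introduction}\label{sec:intro}

A few years ago Puny et al.\ proposed frame averaging as a cheap way to make a function of $n$ points in $\R^d$ independent of their order \cite{Pun}. Instead of averaging over all $n!$ orderings, one averages over a few, chosen according to the input. Dym, Lawrence and Siegel found that for $d\ge2$ this fails to preserve continuity unless all orderings are used, and they repaired it by giving the orderings weights \cite{DLS}. Each ordering costs one evaluation of the function, so the basic question is how few orderings will do.

We first fix some notation. Throughout, $n\ge2$ and $d\ge2$. The symmetric group $S_n$ acts on $V=(\R^d)^n$, with quotient map $\pi\colon V\to\SP=V/S_n$. An element $y$ of $\SP$ is a \emph{point cloud}, that is, $n$ unordered points which are allowed to coincide. The elements of $\pi^{-1}(y)$ are the \emph{labellings} of $y$, and $r(y)$ denotes the number of distinct points of $y$. We use the norm $\max_\ell|x_\ell|$ on $V$ and the quotient metric on $\SP$.

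\begin{definition}[Dym--Lawrence--Siegel '24]\label{def:frame}
A \emph{robust frame} assigns to each $y\in\SP$ a probability measure $\nu_y$ on $\pi^{-1}(y)$, in such a way that $y\mapsto\int f\,d\nu_y$ is continuous for every continuous $f\colon V\to\R$. Its \emph{size} is the largest number of atoms of any $\nu_y$. We write $N(n,d)$ for the smallest size of a robust frame.
\end{definition}

\begin{remark}
The same definition applies to any finite group $G$ acting linearly on a finite-dimensional real vector space $V$, with $\pi\colon V\to V/G$. In \cite{DLS} it is phrased in terms of measures on the group. We check in Section \ref{sec:alternative} that this gives the same minimal size.
\end{remark}

Dym, Lawrence and Siegel prove a lower bound of about $n/2$ for $N(n,d)$. By sorting along a random direction they obtain the upper bound $O(n^{2(d-1)})$. They also construct a frame of size $O(dn)$, but it is only robust on clouds of distinct points. The rate of growth of $N(n,d)$ was thus left open and, to our knowledge, has remained so. We show that it is linear, and we find the exact value in the plane.

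\begin{theorem}\label{thm:main}
We have $N(n,2)=n$. For every $d\ge2$,
\[
(d-1)\bigl(n-2\lceil\log_2(d-1)\rceil\bigr)\;\le\;N(n,d)\;\le\;d(n-1).
\]
\end{theorem}

Hence $N(n,d)$ is asymptotic to $dn$ when $d$ and $n/\log d$ tend to infinity. For fixed $d\ge3$ we do not obtain the exact value: the ratio of the two bounds tends to $d/(d-1)$. The frames which give the upper bounds are explicit and can be evaluated in polynomial time. The bound $d(n-1)$ is a special case of the following, in which the order of the group plays no role.

\begin{theorem}\label{thm:groups}
Let a finite group $G$ act linearly and non-trivially on a finite-dimensional real vector space $V$. Then there is a robust frame of size at most $\dim V-\dim V^G$.
\end{theorem}

There is an older way to measure the same difficulty, in which one insists on a single labelling and counts the cases that have to be distinguished.

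\begin{definition}
Let $P(n,d)$ be the smallest $k$ such that $\SP$ is a disjoint union of $k$ locally compact sets, over each of which $\pi$ has a continuous section.
\end{definition}

In the terminology of \cite{RM}, $P(n,d)-1$ is the locally compact sectional category of $\pi$. Open sets cannot be used here, because $\pi$ has no continuous section near a cloud with a multiple point.

\begin{theorem}\label{thm:pieces}
For all $n$ and $d$ we have $P(n,d)=(d-1)(n-1)+1$.
\end{theorem}

For $d=2$ the space $\SP$ is the space of monic complex polynomials of degree $n$, and a labelling is a list of the roots. Smale asked how many branchings an algorithm needs in order to find such a list \cite{Sma}. He considered approximate roots and rational operations. We consider exact roots and, as in \cite{Her}, arbitrary continuous operations. The known lower bounds apply to both versions, since they come from the Schwarz genus of $\pi$ over the polynomials with simple roots. The best of them is Vassiliev's $n-\min_pD_p(n)$, where $D_p(n)$ is the sum of the digits of $n$ in the prime base $p$ \cite{Vas}. It meets the upper bound $n-1$ only when $n$ is a prime power.

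The Schwarz genus cannot give $n-1$ in general. This was shown by De Concini, Procesi and Salvetti for $n=6$ \cite{DPS}, and by Arone for all $n$ which are neither a prime power nor twice a prime power \cite{Aro}. Nevertheless, $n-1$ is the answer to the exact problem.

\begin{corollary}\label{cor:roots}
For every $n$, the least number of branchings in a computation tree with continuous operations which lists the exact roots of every monic complex polynomial of degree $n$ is $n-1$.
\end{corollary}

Our lower bounds use the method of Recio-Mitter's work on geodesic complexity \cite{RM}. He studies maps which are finite coverings over each stratum without being fibrations. He counts the domains of continuity which accumulate at a point, and shows by induction that this count grows from one stratum to the next. For the Klein bottle he gains a final unit from the monodromy along the deepest stratum, using that locally compact sets are open in their closures.

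The map $\pi$ is also a covering over each stratum. Its sheets merge over the deeper strata instead of multiplying, so his inconsistency criterion does not apply. We use his monodromy step at every stage of the induction instead. Each stage takes place in an arbitrarily small neighborhood of a single cloud. For this reason different stages can use different primes, and their contributions add up. Inductions over prime factors occur in related settings in \cite{Was} and \cite{AAK}, and the accumulation count is akin to the level of discontinuity of \cite{Her}.

Section \ref{sec:collisions} recalls the one topological theorem that we need. We prove Theorem \ref{thm:pieces} and Corollary \ref{cor:roots} in Section \ref{sec:splitting}, and the lower bound of Theorem \ref{thm:main} in Section \ref{sec:lower}. The frames are constructed in Sections \ref{sec:plane} and \ref{sec:groups}, and Section \ref{sec:further} contains some questions.

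\section{Do collisions matter?}\label{sec:collisions}

One might expect that the whole difficulty is already present for clouds of distinct points. In this section we recall what those clouds give, and we see that it is not enough.

Let $\Conf(U,p)$ be the space of ordered $p$-tuples of distinct points of $U$. Let $W_p\subset\R^p$ be the subspace of vectors with coordinate sum zero. The group $S_p$ acts on both by permuting the entries.

\begin{theorem}[{\cite[Theorem 1.2]{BZ}, see also \cite{KHA}}]\label{thm:BU}
Let $d\ge2$ and let $p$ be a prime. Every continuous $S_p$-equivariant map $\Conf(\R^d,p)\to W_p^{\oplus(d-1)}$ has a zero.
\end{theorem}

We will apply this with the open unit ball $B\subset\R^d$ in place of $\R^d$. The following consequence is well known.

\begin{corollary}\label{cor:genus}
Let $p$ be a prime. Suppose that $\Conf(B,p)$ is a union of $K$ invariant subsets $A_i$, each of which has a locally constant equivariant map to $\{1,\ldots,p\}$. Then $K\ge(d-1)(p-1)+1$.
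\end{corollary}

\begin{proof}
We may assume that no $A_i$ is empty. Let $A_{i,j}\subset A_i$ be the preimage of $j$, and define a continuous equivariant map $\varphi_i\colon\Conf(B,p)\to\R^p$ with coordinates
\[
\varphi_{i,j}(\xi)=\max\{0,\ \dist(\xi,A_i\setminus A_{i,j})-\dist(\xi,A_{i,j})\}.
\]
The vector $\varphi_i(\xi)$ has at most one non-zero coordinate. It is non-zero on $A_i$, because each $A_{i,j}$ is open in $A_i$.

If $K\le(d-1)(p-1)$, divide the $\varphi_i$ into $d-1$ groups of at most $p-1$ maps and add up each group. Each sum has a zero coordinate at every point, so its orthogonal projection to $W_p$ vanishes only where the sum does. At every point some sum is non-zero. The $d-1$ projections therefore contradict Theorem \ref{thm:BU}.
\end{proof}

The next example shows the pattern of our proofs.

\begin{example}\label{ex:six}
Let $n=6$ and $d=2$. By \cite{DPS}, the clouds of distinct points can be covered by five open sets with continuous sections. A partition of unity turns these into a frame of size five which is robust on such clouds.

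Now let $\nu$ be a robust frame on all of $\SP$. Moving two triple points around each other, we find a position in which $\nu$ has two atoms. Both atoms persist under small perturbations. Next we split one triple point into three nearby points and move those around. In some position one of the atoms breaks into three, which makes four in total. Doing the same with the other triple point gives six. The first step uses the prime $2$ and the others use the prime $3$.
\end{example}

\section{Splitting multiple points and deterministic labellings}\label{sec:splitting}

Both lower bounds rest on the following families of clouds.

\begin{definition}
Let $z$ be a point of a cloud $y$ whose multiplicity $m$ is divisible by a prime $p$. Let $\epsilon>0$ be smaller than the distance from $z$ to any other point of $y$. For $\xi\in\Conf(B,p)$, let $y(\xi)$ be the cloud obtained by replacing $z$ with the \emph{new points} $z+\epsilon\xi_1,\ldots,z+\epsilon\xi_p$, each with multiplicity $m/p$. We call $y(\xi)$ a \emph{$p$-splitting} of $y$ at $z$.
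\end{definition}

The cloud $y(\xi)$ is within $\epsilon$ of $y$, it does not change when the $\xi_j$ are permuted, and $r(y(\xi))=r(y)+p-1$. A labelling of $y(\xi)$ is given by a way $\alpha$ of distributing the $n$ labels among its distinct points according to their multiplicities. So the labellings can be written as $x^\alpha(\xi)$, where $\alpha$ runs over a fixed finite set. They are continuous in $\xi$ and pairwise distinct, and we call them the \emph{sheets}.

Suppose that $\SP=E_1\cup\cdots\cup E_k$ is a disjoint union of locally compact sets with continuous sections of $\pi$. Let $s\colon\SP\to V$ be the union of these sections. Following \cite{RM}, we consider the count
\[
c(y)=\#\{i\mid y\in\overline{E_i}\}.
\]
The next lemma is the general form of the last step in the proof of \cite{RM} for the Klein bottle.

\begin{lemma}\label{lem:levels}
Every cloud $y$ has a neighborhood on which $c\le c(y)$. The map $s$ is continuous on each level set of $c$.
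\end{lemma}

\begin{proof}
Let $y\in E_a$. Since $E_a$ is locally compact, it is open in its closure. So $y$ has a neighborhood $U$ such that $U\cap\overline{E_a}\subset E_a$ and such that $U$ misses every $\overline{E_i}$ which does not contain $y$. Then $c\le c(y)$ on $U$. If $y'\in U$ and $c(y')=c(y)$, then $y'$ lies in the same closures as $y$. In particular $y'\in\overline{E_a}$, and so $y'\in E_a$. Thus near $y$ the level set lies in $E_a$, where $s$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieces}]
\textbf{Lower bound.}
We show by downward induction on $r(y)$ that every cloud satisfies
\begin{equation}\label{eq:depth}
c(y)\ge(d-1)(n-r(y))+1.
\end{equation}
Taking $r(y)=1$ then gives $k\ge(d-1)(n-1)+1$. For $r(y)=n$ the inequality holds because the $E_i$ cover $\SP$.

Let $r(y)<n$. Choose a multiple point $z$ of $y$ and a prime $p$ dividing its multiplicity, and put
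\[
c_0=(d-1)(n-r(y)-p+1)+1.
\]
If $\epsilon$ is small, the induction hypothesis and Lemma \ref{lem:levels} give $c_0\le c(y(\xi))\le c(y)$ for all $p$-splittings at $z$. Therefore $\Conf(B,p)$ is the union of the $c(y)-c_0+1$ invariant sets
\[
A_i=\{\xi\mid c(y(\xi))=i\},\qquad c_0\le i\le c(y).
\]

Among the entries of the labelling $s(y(\xi))$ which are new points, consider the first. It equals $z+\epsilon\xi_{j(\xi)}$ for a unique index $j(\xi)$, and the map $j$ is equivariant. By Lemma \ref{lem:levels}, $s(y(\xi))$ is continuous on $A_i$. Locally on $A_i$ it thus stays in one sheet, so $j$ is locally constant on $A_i$. Corollary \ref{cor:genus} now gives $c(y)-c_0\ge(d-1)(p-1)$, which is \eqref{eq:depth}.

\medskip
\textbf{Upper bound.}
This is the classical stratification by lexicographic order. Let $r_e(y)$ be the number of distinct projections of the points of $y$ to the first $e$ coordinates, and let
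\[
\lambda(y)=\sum_{e=1}^{d-1}(n-r_e(y)).
\]
Each $r_e$ is lower semicontinuous, so the sets $\{\lambda\ge j\}$ are closed. Hence the level sets of $\lambda$ are locally compact, and there are at most $(d-1)(n-1)+1$ of them.

We claim that lexicographic sorting is continuous on each level set. Let $x^m\to x$ in $V$, with all the clouds in the same level set. For large $m$, entries with different projections in $x$ also have different projections in $x^m$. Since $\lambda$ is constant, none of the $r_e$ with $e\le d-1$ can be larger for $x^m$ than for $x$. So entries whose first $e\le d-1$ coordinates agree in $x$ have the same property in $x^m$. It follows that any two entries which are distinct in $x$ compare in $x^m$ as they do in $x$. Hence the sorted tuples converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:roots}]
In such a tree, a branching node tests an inequality $h\ge0$, and a leaf outputs a function. Both $h$ and the output are continuous on the set of inputs which reach the node in question. The inputs which reach a given leaf thus form a locally closed, hence locally compact, set with a continuous section. By Theorem \ref{thm:pieces} there are at least $n$ leaves, and so at least $n-1$ branchings.

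Conversely, the $n-1$ tests $-\dist(y,\{\lambda\ge j\})\ge0$, for $1\le j\le n-1$, determine $\lambda(y)$ when made in succession. After that, lexicographic sorting is continuous.
\end{proof}

\begin{remark}
The proof of \eqref{eq:depth} is local, so bounding the coefficients of the polynomial does not change the answer. On the other hand, the proof needs arbitrarily small splittings. It says nothing about algorithms which work to a fixed positive accuracy.
\end{remark}

\section{Lower bounds for robust frames}\label{sec:lower}

Fix a robust frame $\nu$ and let $a(y)$ be the number of atoms of $\nu_y$. The count $a$ plays the role of $c$. It can only increase under small perturbations, so this time the induction starts at a deep stratum and ends at the open one.

Given a cloud $y$, choose $\delta>0$ such that its labellings are more than $3\delta$ apart. For each labelling $w$ of $y$, let $U_w$ be the open ball of radius $\delta$ around $w$. These balls are disjoint.

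\begin{lemma}\label{lem:mass}
The function $y'\mapsto\nu_{y'}(U_w)$ is continuous on the open ball of radius $\delta$ around $y$.
\end{lemma}

\begin{proof}
Every labelling of such a cloud $y'$ is within $\delta$ of a labelling of $y$. So it either lies in $U_w$ or has distance more than $2\delta$ from $w$. Now apply Definition \ref{def:frame} to a continuous function which is $1$ on $U_w$ and vanishes at distance at least $2\delta$ from $w$.
\end{proof}

Applying the lemma at a splitting $y(\xi)$ shows that the weight of each sheet $x^\alpha(\xi)$ is a continuous function of $\xi$.

\begin{proposition}\label{prop:split}
Let $z$ be a point of $y$ whose multiplicity is divisible by a prime $p$. Then there is a $p$-splitting $y'$ of $y$ at $z$ with
\[
a(y')\ge a(y)+(p-1)\min\{a(y),\,d-1\}.
\]
\end{proposition}

\begin{proof}
Let $w_1,\ldots,w_k$ be the atoms of $\nu_y$, and let $h=\min\{k,d-1\}$. By Lemma \ref{lem:mass} we can choose $\epsilon<\delta$ so small that $\nu_{y(\xi)}(U_{w_i})>0$ for all $i$ and all $\xi\in\Conf(B,p)$.

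For each $i\le h$, choose a label $\ell_i$ such that the $\ell_i$-th entry of $w_i$ is $z$. Define
\[
Q_{i,j}(\xi)=\nu_{y(\xi)}\bigl(\{x\in U_{w_i}\mid x_{\ell_i}=z+\epsilon\xi_j\}\bigr),\qquad 1\le j\le p.
\]
A sheet lies in $U_{w_i}$ exactly when moving its new points back to $z$ yields $w_i$. So $Q_{i,j}$ is the total weight of a fixed set of sheets, and hence continuous. Moreover,
\[
Q_{i,1}(\xi)+\cdots+Q_{i,p}(\xi)=\nu_{y(\xi)}(U_{w_i})>0.
\]
Since $y(\xi)$ does not depend on the order of the $\xi_j$, the map $Q_i\colon\Conf(B,p)\to\R^p$ with these coordinates is equivariant.

Project $Q_1,\ldots,Q_h$ orthogonally to $W_p$, and add $d-1-h$ zero maps. Theorem \ref{thm:BU} gives a point $\xi$ at which $Q_{i,1}=\cdots=Q_{i,p}$ for every $i\le h$. All these numbers are then positive. Thus $\nu_{y(\xi)}$ has at least $p$ atoms in each of $U_{w_1},\ldots,U_{w_h}$, and at least one in each of the other $k-h$ balls.
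\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $b=\lceil\log_2(d-1)\rceil$. We may assume that $n>2b$, since otherwise there is nothing to prove.

\medskip
\textbf{Step 1: Reaching $d-1$ atoms.}
Let $y_0$ consist of $b$ double points and one further point of multiplicity $n-2b$. Split the double points one after the other using Proposition \ref{prop:split}, obtaining $y_1,\ldots,y_b$. We have $a(y_0)\ge1$, and $2^j<d-1$ for $j<b$. It follows by induction that $a(y_j)\ge2^j$. In particular $a(y_b)\ge d-1$, while $r(y_b)=2b+1$.

\medskip
\textbf{Step 2: Splitting the remaining point.}
As long as a multiple point remains, apply Proposition \ref{prop:split} to it with any prime $p$ dividing its multiplicity. This increases $r$ by $p-1$. Since $a\ge d-1$ throughout, it increases $a$ by at least $(d-1)(p-1)$. We end with a cloud of $n$ distinct points at which
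\[
a\ge(d-1)+(d-1)(n-2b-1)=(d-1)(n-2b).\qedhere
\]
\end{proof}

For $d=2$ we have $b=0$, and the bound reads $N(n,2)\ge n$.

\section{An optimal frame in the plane}\label{sec:plane}

Our frames draw a single random number $t\in[0,1)$ and then compute a labelling deterministically. The following criterion holds for any finite group.

\begin{lemma}\label{lem:random}
For $t\in[0,1)$ let $L_t(y)\in\pi^{-1}(y)$ be a step function of $t$ with at most $k$ values. Suppose that every convergent sequence $y^m\to y$ has a subsequence along which $L_t(y^m)\to L_t(y)$ for all but finitely many $t$. Then the distribution of $L_t(y)$, for uniformly random $t$, is a robust frame of size at most $k$.
\end{lemma}

\begin{proof}
Let $f\colon V\to\R$ be continuous. The fibers over a convergent sequence lie in a compact set. By dominated convergence, $\int_0^1f(L_t(y^m))\,dt$ tends to $\int_0^1f(L_t(y))\,dt$ along the subsequence. Every subsequence of $(y^m)$ has a further subsequence of this kind, so the whole sequence of integrals converges.
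\end{proof}

Sorting along a random direction changes the labelling at up to $\binom n2$ times, one for each pair of points. The construction below adds up the angles of the pairs before rounding, so that there is only one change for each point. It is inspired by the path lifting method for finding roots of polynomials; see \cite{KS}.

\begin{proposition}\label{prop:plane}
We have $N(n,2)\le n$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The construction.}
Enumerate the points of $y$ as $x_1,\ldots,x_n$ in order of non-decreasing height. If $i<j$ and $x_i\ne x_j$, let $\theta_{ij}\in[0,\pi]$ be the angle between $x_j-x_i$ and the positive horizontal axis, and put $F_{ij}=1-\theta_{ij}/\pi$. If $i<j$ and $x_i=x_j$, let $F_{ij}$ be any number in $[0,1]$. We call such an enumeration, together with the numbers $F_{ij}$, \emph{admissible data} for $y$. Let
\[
M_j=\sum_{i<j}F_{ij}\in[0,j-1].
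\]

Start with the empty list. For $j=1,\ldots,n$, insert $x_j$ so that exactly $\lfloor M_j+t\rfloor$ of the $j-1$ entries already present come before it. The result is a labelling $L_t(y)$. Each integer $\lfloor M_j+t\rfloor$ changes at most once as $t$ runs through $[0,1)$, and for $j=1$ it does not change. So $L_t(y)$ is a step function with at most $n$ values.

\medskip
\textbf{Step 2: The result does not depend on the admissible data.}
Fix $t$ and a height. Suppose that all lower points have been inserted, and call them the old entries. For a point at the given height with abscissa $u$, let $H(u)$ be the sum of the numbers $F$ between the old entries and this point. The function $H$ depends only on the lower points, and it is non-decreasing. Hence so is $\beta(u)=\lfloor H(u)+t\rfloor$.

We claim that, at every moment, the points already inserted at this height are arranged as follows. They appear in order of non-decreasing abscissa, and a point with abscissa $u$ has exactly $\beta(u)$ old entries before it. This description determines the list of points and does not involve any choices, so Step 2 follows from it by induction over the heights.

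To prove the claim, let $x_j$ be the next point, with abscissa $u$. Among the points already inserted at its height, suppose that $l$ lie strictly to its left and that $e$ coincide with it. Those on the left contribute $1$ to $M_j$, and those on the right contribute $0$. Therefore
\[
\beta(u)+l\le\lfloor M_j+t\rfloor\le\beta(u)+l+e.
\]
By the claim for the current list and the monotonicity of $\beta$, the first $\beta(u)+l$ entries are the first $\beta(u)$ old entries and the $l$ points on the left. The next $e$ entries are the copies of $x_j$. So $x_j$ is inserted at one of the ends of this possibly empty block, or inside it. All these positions give the same list, and it has the claimed form.

\medskip
\textbf{Step 3: Continuity.}
Let $y^m\to y$ and choose admissible data for each $y^m$. After passing to a subsequence, the enumerations converge and so do all the numbers $F_{ij}$. The limit is admissible data for $y$, because the angle is continuous on the closed upper half-plane minus the origin. By Step 2 we may use it to compute $L_t(y)$.

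For all but finitely many $t$, none of the limiting numbers $M_j+t$ is an integer. For such $t$ and large $m$, the insertion positions for $y^m$ and for $y$ agree. Hence $L_t(y^m)\to L_t(y)$, and Lemma \ref{lem:random} applies.
\end{proof}

\section{Frames for arbitrary finite groups}\label{sec:groups}

In general we resolve a point of $V$ from coarse scales to fine ones. The scales form a geometric sequence with a random shift, a device familiar from metric embeddings \cite{FRT}. Each coordinate then passes from one scale to the next at most once as the shift varies.

\begin{proposition}\label{prop:scales}
Let $G$ be a finite group acting linearly on $V$, let $I$ be a finite $G$-set, and let $D\ge1$. For $v\in I$ let $u_v\colon V\to[0,\infty)$ be continuous, and write $\supp x=\{v\mid u_v(x)>0\}$. Assume that, for all $x\in V$ and $g\in G$:
\begin{enumerate}
\item $u_{gv}(gx)=u_v(x)$ for all $v$;
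\item $\supp x$ has at most $D$ elements;
\item if $\supp gx=\supp x$, then $gx=x$.
\end{enumerate}
Then there is a robust frame of size at most $D$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The construction.}
The function $\Delta=\max_vu_v$ is continuous and invariant. For $t\in[0,1)$ and $k\ge0$ let
\[
\sigma_k(x,t)=\{v\in I\mid u_v(x)>2^{\,t-k-1}\Delta(x)\}.
\]
We have $\sigma_k(gx,t)=g\,\sigma_k(x,t)$, and $\sigma_k(x,t)=\supp x$ for large $k$. Call the sequence $(\sigma_0(x,t),\sigma_1(x,t),\ldots)$ the \emph{key} of $x$. By (3), different points of an orbit have different keys. Fix a total order on the subsets of $I$, and let $L_t(y)$ be the point of the orbit $y$ with the lexicographically least key.

An element $v\in\supp x$ first appears in the key at the index
\[
\lfloor t+\log_2(\Delta(x)/u_v(x))\rfloor.
\]
This integer changes at most once as $t$ runs through $[0,1)$, and it does not change if $u_v(x)=\Delta(x)$. The key of $x$ determines all the keys in its orbit. So by (2), $L_t(y)$ is a step function with at most $D$ values.

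\medskip
\textbf{Step 2: Continuity.}
Let $y^m\to y$, and choose representatives $x^m\to x$. If $\Delta(x)=0$, then $x$ is fixed by $G$, by (1) and (3). In that case any choice of representatives converges to $x$.

Otherwise, for all but finitely many $t$, no $u_v(x)$ equals any of the numbers $2^{\,t-k-1}\Delta(x)$. Fix such a $t$, and choose $K$ with $\sigma_K(x,t)=\supp x$. For large $m$, the keys of $gx^m$ and $gx$ agree up to index $K$, for every $g\in G$.

Write $L_t(y^m)=g_mx^m$. For large $m$, the key of $g_mx$ is then least in its orbit up to index $K$, so up to that index it agrees with the key of $L_t(y)$. In particular $g_mx$ and $L_t(y)$ have the same support. By (3) they are equal. Hence $L_t(y^m)\to L_t(y)$, and Lemma \ref{lem:random} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Write $V=V^G\oplus V'$ with $V'$ invariant, and let $D=\dim V'$. Choose an invariant convex polytope in $V'$ with the origin in its interior. Let $I$ be the set of centroids of its proper non-empty faces. These are the vertices of the barycentric subdivision of the boundary.

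The $V'$-component of $x$ can be written uniquely as $\sum_{v\in I}u_v(x)\,v$, with non-negative coefficients supported on a simplex of this subdivision. The functions $u_v$ are continuous and satisfy (1) and (2) of Proposition \ref{prop:scales}. The vertices of a simplex belong to faces of different dimensions. So an element of $G$ which preserves a simplex fixes all its vertices, which gives (3).
\end{proof}

For point clouds we have $\dim V-\dim V^{S_n}=d(n-1)$. Together with Section \ref{sec:lower} and Proposition \ref{prop:plane}, this completes the proof of Theorem \ref{thm:main}.

For a general group we make no claim about the time needed to find the least key. For point clouds it can be found by sorting.

\begin{example}
Let $I$ consist of the pairs $(e,S)$, where $1\le e\le d$ and $S$ is a non-empty proper subset of $\{1,\ldots,n\}$. Put
\[
u_{e,S}(x)=\max\Bigl\{0,\ \min_{\ell\in S}x_{\ell,e}-\max_{\ell\notin S}x_{\ell,e}\Bigr\}.
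\]
The non-zero values are the gaps between consecutive values of the $e$-th coordinate, so there are at most $d(n-1)$ of them. The support of $x$ records the weak order of the labels in each coordinate, which gives condition (3).

A set $\sigma_k(x,t)$ is determined by the integers
\[
\rho_{k,e}(\ell)=\#\{S\mid(e,S)\in\sigma_k(x,t),\ \ell\in S\}.
\]
Order such sets lexicographically by $\rho_{k,1}(1),\ldots,\rho_{k,1}(n),\rho_{k,2}(1),\ldots,\rho_{k,d}(n)$. Then $L_t(y)$ is obtained by sorting the points lexicographically according to
\[
(\rho_{0,1},\ldots,\rho_{0,d},\ \rho_{1,1},\ldots,\rho_{1,d},\ \ldots).
\]
Only those indices $k$ at which a new gap appears have any effect, and there are at most $d(n-1)$ of them. So the whole frame can be computed with a number of operations which is polynomial in $n$ and $d$.
\end{example}

\section{Defining frames using measures on the group}\label{sec:alternative}

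In \cite{DLS}, a weighted frame assigns to each $x\in V$ a probability measure $\mu_x$ on $G$. Its cardinality is the largest size of the support of any $\mu_x$. For a measure $\mu$ on $G$, write $\langle\mu\rangle_x$ for its average under left translation by the stabilizer $G_x$. The frame is called robust if
\[
\langle\mu_{gx}\rangle_{gx}=g_*\langle\mu_x\rangle_x\quad\text{for all $g$ and $x$,}
\]
and if $\langle\mu_{x^m}\rangle_x\to\langle\mu_x\rangle_x$ whenever $x^m\to x$.

\begin{proposition}
The smallest cardinality of a robust frame in this sense equals the smallest size of a robust frame in the sense of Definition \ref{def:frame}.
\end{proposition}

\begin{proof}
The map $g\mapsto g^{-1}x$ identifies the cosets $G_xg$ with the points of the orbit of $x$. So the image of $\mu_x$ under this map carries the same information as $\langle\mu_x\rangle_x$. The first condition says precisely that this image depends only on the orbit $y$ of $x$. Call it $\nu_y$.

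Let $x'$ be close to $x$, with orbit $y'$. In the notation of Section \ref{sec:lower}, the mass which $\mu_{x'}$ gives to the coset $G_xg$ is $\nu_{y'}(U_{g^{-1}x})$. The second condition thus says that $\nu_{y'}(U_w)\to\nu_y(\{w\})$ as $y'\to y$, for every $w\in\pi^{-1}(y)$. This clearly implies the continuity required in Definition \ref{def:frame}. The converse is Lemma \ref{lem:mass}, whose proof works for any finite group with an invariant norm.

Passing from $\mu$ to $\nu$ does not increase the number of atoms. Conversely, given $\nu$, we obtain $\mu_x$ with the same number of atoms by choosing one element in the coset of each atom.
\end{proof}

\section{Further work}\label{sec:further}

For fixed $d\ge3$, Theorem \ref{thm:main} places the linear rate of growth of $N(n,d)$ between $d-1$ and $d$. In the plane the lower bound is the right one, and $N(n,2)=P(n,2)$. The construction of Section \ref{sec:plane} depends on adding angles, and we do not have a substitute for it in higher dimensions.

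\medskip
\textbf{Question 1:} Is $N(n,d)\le P(n,d)=(d-1)(n-1)+1$ for all $d\ge3$?
\medskip

A positive answer would determine $N(n,d)$ up to an error $O(d\log d)$ which is independent of $n$. Equality cannot always hold, since $N(n,d)\le n!$ for every $d$.

Dym, Lawrence and Siegel also consider rotation groups. The proof of Proposition \ref{prop:scales} uses that the group is finite, but the bound has a natural analogue for compact groups.

\medskip
\textbf{Question 2:} Let a compact Lie group $G$ act linearly on $V$. Is there always a robust frame with at most $\max\{1,\dim(V/G)\}$ atoms?

\end{document}
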